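\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sss}{\vspace{.2in}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Res}{Res}
\begin{document}

\begin{center}
{\Large\bf Methods for Generating and Classifying\\[4pt]
Quasi-Exactly Solvable Potentials of Higher Degree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.4in}

\centerline{\large\bf Abstract}
\vspace{.2in}

The polynomial ansatz of Gangopadhyaya, Khare and Sukhatme gives
quasi-exactly solvable potentials when a certain quotient of polynomials is
linear. We remove this restriction. For every higher degree of the quotient
we construct three parameter families with two known eigenstates. If the
variable of the ansatz is not linear in $x$, we prove that no three parameter
family has a third. The remaining case is that of polynomial potentials. Here
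we prove that the harmonic, quartic and even sextic oscillators form the only
continuous families with four or more elementary eigenstates. For infinitely
many degrees of the potential, including $6$, $8$, $10$ and $12$, we lower
four to three, which is optimal. No hidden Lie algebra is assumed.

\newpage

A potential is called quasi-exactly solvable (QES) if part of its spectrum
can be found in closed form. The standard polynomial examples are the even
sextic oscillator \cite{Singh,Turbiner88} and the complex quartic oscillator
\cite{Bender}. Each has a free coupling and as many known levels as one
wishes. The usual classification of such potentials assumes that the
Hamiltonian preserves \emph{all} polynomials up to some degree in a suitable
variable \cite{Turbiner16}. Other prescribed invariant spaces have also been
studied, such as subspaces of codimension one \cite{GKM} and monomial spaces
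\cite{Li}. Two or three levels can be obtained from an arbitrary generating
function \cite{Tkachuk,Kuliy,Dolya}, but this gives little control over the
form of the potential. Polynomial potentials of higher degree do have
elementary solutions \cite{Magyari,Znojil}, although in general the couplings
must be retuned from one solution to the next. For a single polynomial
potential, the best general bound we know of is that of Acosta-Hum\'anez,
Bl\'azquez-Sanz and Venegas-G\'omez \cite{ABV}. It allows $n+1$ elementary
levels, where $n$ is the degree of the polynomial factor in the wave function.

Our starting point is the first method of Gangopadhyaya, Khare and Sukhatme
\cite{GKS}. They substitute a polynomial $p$ times a fixed factor into the
Schr\"odinger equation and require the resulting quotient by $p$ to have
degree one. This is sufficient to keep the energy out of the potential, and
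it gives three parameter families with $n+1$ known levels. We use three
methods to find out what happens when the quotient has higher degree.

The first method is a construction. It distributes the zeros of the wave
functions among deep wells with commensurable frequencies. For every variable
allowed in Ref.~\cite{GKS} for general $n$, and every degree of the quotient,
it gives three parameter families with two known levels (Result~1). Among
them are real polynomial potentials of degrees $6,10,14,\ldots$ with a free
coupling and two elementary bound states.

The second method gives a converse, by following an arbitrary family to its
strong coupling limit. When the variable is not linear in $x$, a three
parameter family with three levels must have a quotient of degree at most one
(Result~2). For polynomial potentials, we show that the bound $n+1$ can be
replaced by $3$, whatever the degree of the potential. The only exceptions
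are the known oscillators and a countable set of potentials with algebraic
coefficients (Result~3).

The third method uses reduction modulo a prime to replace $3$ by the optimal
value $2$ for infinitely many degrees (Result~4).

\sss
\noindent{\bf Method 1: Polynomial Ansatz with a Quotient of Any Degree:}
\sss

Consider the equation $-\psi_{xx}+V\psi=E\psi$. As in Ref.~\cite{GKS}, choose
functions $z(x)$ and $y(x)$ with
\begin{equation}
z_x^2=A(z),\qquad z_{xx}-2yz_x=B(z),
\end{equation}
where $A\neq0$ is a polynomial of degree at most three. This covers
$z=x$, $x^2$, $e^x$, $\cosh x$, $\mathrm{sech}^2x$ and the Weierstrass
function. Put
\begin{equation}
\psi=p(z)\,e^{-\int y\,dx},\qquad V=y^2-y_x+C(z).
\label{V}
\end{equation}
With primes denoting $d/dz$, the Schr\"odinger equation becomes
\begin{equation}
Ap''+Bp'=(C-E)\,p .
\label{main}
\end{equation}
In Ref.~\cite{GKS}, $B$ is at most quadratic and the quotient $C-E$ is at
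most linear. We let $B$ be a polynomial of any degree $d\ge3$, and $C$ any
polynomial. A \emph{level} is a value of $E$ for which Eq.~(\ref{main}) has a
monic polynomial solution. Coefficients are complex unless stated otherwise.
No boundary conditions are imposed, so our upper bounds hold for any choice
of them. If $B=bz^d+\cdots$ and $\deg p=n$, then $C=nbz^{d-1}+\cdots$.
Hence all levels of one potential have the same $n$.

We shall need a bound on the zeros of $p$. Take a sequence of equations
(\ref{main}) with $d$ and $n$ fixed, in which $A$ stays bounded and $B$ tends
to a polynomial of degree $d$. Then \emph{the zeros of $p$, and hence the
coefficients of $C-E$, stay bounded}. Otherwise, let $L\to\infty$ be the
largest modulus of a zero, put $z=L\zeta$ and divide the equation by
$L^{d-1}$. Along a subsequence, $L^{-n}p(L\zeta)$ tends to a monic polynomial
$\bar p$ which has a zero of modulus one and divides $\zeta^d\bar p'$. This
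is impossible.

Fix $A$, $d$ and $n$. Let $S_N\subset\C^{d+1}$ be the set of polynomials $B$
of degree $d$ for which some $C$ gives at least $N$ levels with $\deg p=n$.
By elimination theory $S_N$ is constructible, that is, a finite union of sets
given by polynomial equations and inequations. For fixed $B$, the admissible
polynomials $C-E$ form a bounded constructible set, which must be finite.
(This finiteness is familiar from Heine--Stieltjes theory \cite{Szego}.)
Thus $\dim S_N$ is the largest number of free parameters in a family with $N$
levels, not counting an additive constant in $V$.

Call a polynomial $f$ of degree at least two \emph{commensurable} if its
zeros $a_j$ are simple and the residues $k_j=1/f'(a_j)$ of $1/f$ have
rational ratios. Such polynomials are described by weighted plane trees
\cite{PZ,GT}, but we shall not need this description. Let $f$ be
commensurable of degree $d$, and let $m_j$ be nonzero integers proportional
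to $k_j$. Expanding $1/f=\sum_jk_j/(z-a_j)$ at infinity gives
\begin{equation}
\sum_j m_ja_j^r=0\quad(0\le r\le d-2),\qquad \sum_jm_ja_j^{d-1}\neq0 .
\label{moments}
\end{equation}
After translating $f$, we may assume that $A(a_j)\ne0$ for all $j$.

Now let the $a_j$ vary near these values, and put
\begin{equation}
B=\epsilon^{-2}F,\qquad F=-\prod_{j=1}^d(z-a_j).
\end{equation}
Given integers $n_j\ge0$, we look for a polynomial $p$ with simple zeros
$a_j+\epsilon\xi_{j\mu}$, $1\le\mu\le n_j$. It divides $Ap''+Bp'$ exactly when
each of its zeros $z_\mu$ satisfies
\begin{equation}
2\epsilon A(z_\mu)\sum_{\nu\ne\mu}\frac1{z_\mu-z_\nu}
+\frac{F(z_\mu)}{\epsilon}=0 .
\label{bethe}
\end{equation}
In the variables $\xi_{j\mu}$ these equations are analytic at $\epsilon=0$,
where they separate into
\[
2A(a_j)\sum_{\nu\ne\mu}\frac1{\xi_{j\mu}-\xi_{j\nu}}+F'(a_j)\,\xi_{j\mu}=0 .
\]
These are Stieltjes' equations \cite{Szego}. They are solved by
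$\xi_{j\mu}=h_\mu\sqrt{-2A(a_j)/F'(a_j)}$, where the $h_\mu$ are the zeros of
the Hermite polynomial $H_{n_j}$. The Jacobian of the $j$th block is
$F'(a_j)$ times the matrix of the positive definite form
\[
\sum_\mu X_\mu^2+\sum_{\mu<\nu}\frac{(X_\mu-X_\nu)^2}{(h_\mu-h_\nu)^2}.
\]
The implicit function theorem therefore gives a solution $p$ which is
analytic in $(\epsilon,a_1,\ldots,a_d)$.

Carry this out for two sets of occupation numbers with $n_j-\tilde n_j=m_j$.
This is possible with any common total $n\ge\frac12\sum|m_j|$. Let $\sigma_r$
be the difference between the $r$th power sums of the zeros of $p$ and
$\tilde p$, so that $\sigma_r=\sum_jm_ja_j^r+O(\epsilon)$. We impose
\begin{equation}
\sigma_1=\cdots=\sigma_{d-2}=0 .
\label{match}
\end{equation}
These equations hold at the starting point, by Eq.~(\ref{moments}). Their
Jacobian $(rm_ja_j^{r-1})$ with respect to $a_3,\ldots,a_d$ is a rescaled
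Vandermonde matrix, and is invertible. So they determine $a_3,\ldots,a_d$ and
leave $a_1$, $a_2$ and $\epsilon$ free.

When Eq.~(\ref{match}) holds,
$p'/p-\tilde p'/\tilde p=\sigma_{d-1}z^{-d}+\cdots$ at infinity, and
$p''/p-\tilde p''/\tilde p=O(z^{-d-1})$. The two polynomial quotients
$(Ap''+Bp')/p$ and $(A\tilde p''+B\tilde p')/\tilde p$ then differ by a
constant. Hence $p$ and $\tilde p$ belong to the same potential, with
$E-\tilde E=\sigma_{d-1}/\epsilon^2\neq0$. Taking for $f$ a translate of
$z^d-z$, for which $(m_j)=(1-d,1,\ldots,1)$, we obtain:

\medskip
\noindent{\bf Result 1.} {\it For every $A$, every $d\ge3$ and every
$n\ge d-1$, there is a three parameter family of potentials {\rm(\ref{V})}
with two known levels. Thus $\dim S_2\ge3$.}
\medskip

\noindent{\bf Example 1:} Two bound states for every odd $d$.

\noindent Any $f$ with distinct rational zeros is commensurable. For equally
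spaced zeros, $m_j=(-1)^j\binom{d-1}{j-1}$. If $A$, $a_j$ and $\epsilon$ are
real, complex conjugation permutes the starting values $\xi_{j\mu}$. By
uniqueness $p$ and $\tilde p$ are then real, and Eq.~(\ref{match}) is a real
system with a real solution. For $z=x$ and odd $d$ we get real polynomial
potentials of degree $2d$. Both wave functions contain the factor
$\exp(\frac12\int B\,dx)$ and are normalizable.

For $z=\cosh x$ and odd $d$, take all $a_j>1$. Both wave functions decay at
infinity and vanish like $x^{(B(1)-1)/2}$ at the origin. This extends the two
level potential in Example~2 of Ref.~\cite{GKS} to every odd $d$.

\medskip
\noindent{\bf Example 2:} $z=x$, $d=3$, $n=3$ [2 known eigenstates].

\noindent Let $b=18/[\gamma(1-3\gamma)]$ and
\[
B=b\left[x^3+\tfrac32x^2+(\tfrac12-\gamma)x-\tfrac29\gamma\right],\qquad
C=b\left(3x^2+\tfrac72x\right).
\]
With $\phi=x^3+x^2+\gamma/9$, the operator $T=A\partial^2+B\partial-C$
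satisfies
\[
Tx=b\left[(\tfrac12-\gamma)x-2\phi\right],\qquad
T\phi=b\left[(1-3\gamma)\phi-\gamma(\tfrac12+\gamma)x\right].
\]
Hence the sextic $V=B^2/4+B'/2+C$ has the levels
\[
E=\tfrac14b\left(8\gamma-3\pm\sqrt{1+8\gamma+48\gamma^2}\right).
\]
They are bound states for $\gamma<0$ and for $\gamma>1/3$. No translation
makes this potential even, since $B(-\frac12)=5b\gamma/18\ne0$.

\medskip
\noindent{\bf Example 3:} $\deg A\le2$, $d=3$, $n=4$ [3 known eigenstates].

\noindent Write $\zeta=z-z_0$ and $A=A_0+A_1\zeta+A_2\zeta^2$. Take
\[
B=b\zeta^3-4A_2\zeta-\tfrac{15}7A_1,\qquad C=4b\zeta^2,\qquad
\phi=\zeta^4+\frac{8A_1}{7b}\zeta .
\]
Then
\[
T1=-4b\zeta^2,\quad T\zeta^2=2A_0-6A_2\zeta^2-2b\phi,\quad
T\phi=-\frac{120A_1^2}{49b}+12A_0\zeta^2-4A_2\phi .
\]
The levels are the roots of
\[
E(E-4A_2)(E-6A_2)+32bA_0(E-A_2)=\tfrac{960}{49}\,bA_1^2 ,
\]
which are distinct when $A_0\neq0$ and $|b|$ is large. This family has three
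levels and the two parameters $b$, $z_0$. For $z=x^2$, $z_0=1$ and $b=-74/7$
there is no centrifugal term, and we get the decatic oscillator
\begin{equation}
V=y^2-y_x-\tfrac{296}7(x^2-1)^2,\qquad y=\tfrac{37}{14}(x^5-3x^3+3x).
\label{decatic}
\end{equation}
It has three elementary bound states, with $E=8\lambda/7$ and
$\lambda^3-1036\lambda+2220=0$.

\sss
\noindent{\bf Method 2: Strong Coupling Limit:}
\sss

We now show that every three parameter family with two levels leads back to
a commensurable polynomial, and that further levels put further conditions on
that polynomial. Given a polynomial $f$, write $\Res g$ for the vector of
residues of a function $g$ at the distinct zeros of $f$.

A nonzero rational function cannot vanish at infinity to an order greater
than its degree. This has two consequences. First, if $f$ has degree $\delta$
and $r\ge2$ distinct zeros, then
\begin{equation}
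k\equiv\Res(1/f)\ne0 .
\label{res1}
\end{equation}
Otherwise $1/f$ would have a primitive of degree $\delta-r$ vanishing to order
$\delta-1$. Second, if $f$ has degree $d\ge3$ and simple zeros, then
\begin{equation}
\Res(\ell/f^3)\ne0\quad\mbox{for every polynomial $\ell\neq0$ with
$\deg\ell\le1$}.
\label{res3}
\end{equation}
Otherwise there would be a primitive of degree at most $2d$ vanishing to
order at least $3d-2$.

\medskip
\noindent{\it The limit.} Consider a sequence of equations
\begin{equation}
\cA p_i''+\cB p_i'=(\cC-E_i)p_i,\qquad i=1,\ldots,N,\qquad N\ge2,
\label{seq}
\end{equation}
with distinct $E_i$ and with all polynomials of bounded degree. Suppose that
$\cA\to0$ and $\cB\to f$, where $f$ has at least two distinct zeros. We claim:
\begin{itemize}
\item[(i)] $f$ is commensurable.
\item[(ii)] If $\cA=\eta A$ with $A$ fixed and $0\ne\eta\to0$, then
$\Res(A/f^3)\in\C k$ when $N\ge3$, and $\Res(A^2/f^5)\in\C k$ when $N\ge4$.
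\end{itemize}

In the proof we pass to subsequences freely. Limits of rational functions are
locally uniform outside a finite set. We may assume that every zero of every
$p_i$ converges on the Riemann sphere. Then $v_i=p_i'/p_i$ tends to a function
with only simple poles. It satisfies
$\cA(v_i'+v_i^2)+\cB v_i=\cC-E_i$.

Let $v_{12}=(v_1-v_2)/(E_1-E_2)$, $v_{123}$ and $v_{1234}$ denote divided
differences with respect to the energies. Put
$L_{ij}=\cB+\cA(\partial+v_i+v_j)$. The Leibniz rule for divided differences
gives
\begin{equation}
\begin{aligned}
L_{12}\,v_{12}&=-1,\\
L_{13}\,v_{123}&=-\cA\,v_{12}v_{23},\\
L_{14}\,v_{1234}&=-\cA\,(v_{12}v_{234}+v_{123}v_{34}),
\end{aligned}
\label{dd}
\end{equation}
and likewise for other choices of indices.

To pass to the limit we use the following fact. Let $L=\cA\partial+M$ with
$\cA\to0$ and $M\to f$, and let $u$ be rational of bounded degree. Then
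\begin{equation}
Lu\to g\neq0\quad\Longrightarrow\quad u\to g/f .
\label{fact}
\end{equation}
To see this, write $u=\lambda u_*$, where $\lambda$ is a constant and the
numerator and denominator of $u_*$ each have largest coefficient of modulus
one. Along a subsequence $u_*\to\bar u\ne0$, and so $Lu_*\to f\bar u$. Hence
$\lambda$ converges and $u\to g/f$.

By Eqs.~(\ref{dd}) and (\ref{fact}), $v_{12}\to-1/f$. Fix small circles about
the zeros of $f$ which avoid the exceptional finite set. Let $\mathbf n_i$
list the numbers of zeros of $p_i$ inside these circles. We may take these
integer vectors to be constant along the sequence. Integration around the
circles gives
\[
\frac{\mathbf n_1-\mathbf n_2}{E_1-E_2}\to-k .
\]
Since $k\ne0$, the difference $E_1-E_2$ tends to some $e\ne0$, and
$\mathbf n_1-\mathbf n_2=-ek$. Also $v_1-v_2\to-e/f$, so $1/f$ has only simple
poles. This proves (i).

The same argument shows that every difference $\mathbf n_i-\mathbf n_l$ lies
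in $\C k$. Each divided difference is a linear combination of the $v_i$ whose
coefficients add up to zero. Its integrals around the circles therefore form
a vector in $\C k$. When $\cA=\eta A$, Eqs.~(\ref{dd}) and (\ref{fact}) give
\[
v_{123}/\eta\to-A/f^3,\qquad v_{1234}/\eta^2\to-2A^2/f^5 .
\]
This proves (ii).

\medskip
\noindent{\it Families.} Suppose that $\dim S_N\ge3$ for some $N\ge2$. Let
$\Gamma$ be the set of limits $f=\lim\eta B$ with $\eta\to0$ and $B\in S_N$.
It is the cone over the part at infinity of the projective closure of $S_N$.
So it is a closed algebraic set with $\dim\Gamma=\dim S_N$. Polynomials with
at most one distinct zero form a set of dimension two. Every other nonzero
$f\in\Gamma$ is commensurable, by (i) applied to $\eta$ times
Eq.~(\ref{main}).

Such an $f$ must have degree $d$. Suppose instead that its degree is
$\delta$, with $2\le\delta<d$. Then $d-\delta$ zeros of $B$ escape to
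infinity. Let $L$ be the smallest of their moduli, put $z=L\zeta$ and divide
the equation by $L^{\delta-1}$. We get a sequence (\ref{seq}) with
$\cA=\eta L^{-\delta-1}A(L\zeta)$, which tends to zero because $\deg A\le3$.
The limit of $\cB=\eta L^{-\delta}B(L\zeta)$ has a zero of order $\delta$ at
the origin and another zero of modulus one. This contradicts (i).

The commensurable polynomials of degree $d$ form countably many orbits of the
three dimensional group $f(z)\mapsto\alpha f(\beta z+\gamma)$. Indeed, once
the integers $m_j$ and the zeros $a_1,a_2$ are fixed, the solutions of
Eq.~(\ref{moments}) with distinct $a_j$ are isolated, by the Vandermonde
determinant used above. An irreducible complex variety is not a countable
union of subvarieties of smaller dimension. Hence $\dim\Gamma=3$, and
$\Gamma$ meets one of the orbits in a three dimensional set. The orbit is
irreducible and $\Gamma$ is closed, so
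\begin{equation}
\mbox{$\Gamma$ contains the whole orbit of a commensurable $f$ of degree $d$.}
\label{orbit}
\end{equation}

Now let $N=3$ and suppose that $A$ is not constant. Applying (ii) to all
translates of $f$ gives $\Res\bigl(A(z-\gamma)/f(z)^3\bigr)\in\C k$ for every
$\gamma$. The span of the translates of $A$ contains $1$ and $z$. So
$\Res(1/f^3)$ and $\Res(z/f^3)$ both lie on the line $\C k$, and a nontrivial
combination of them vanishes. This contradicts Eq.~(\ref{res3}). We have
proved:

\medskip
\noindent{\bf Result 2.} {\it Let $d\ge3$. Then $\dim S_2\le3$, with equality
for $n\ge d-1$. If $A$ is not constant, then $\dim S_3\le2$ for every $n$.
For such $A$, a three parameter family with three or more levels must
therefore have $\deg B\le2$, as assumed in Ref.~\cite{GKS}.}
\medskip

\noindent Example~3 shows that the bound on $\dim S_3$ can be attained.

\medskip
\noindent{\it Polynomial potentials.} It remains to treat $A=1$, $z=x$, where
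translations give no new condition. In this case the ansatz loses no
generality. We use the following consequence of Kovacic's algorithm
\cite[Theorem~2.5]{AB}. Let $V$ be a monic nonconstant polynomial for which
$-\psi_{xx}+V\psi=E\psi$ has a nonzero Liouvillian solution, that is, one
built from exponentials, integrals and algebraic functions. Then $V$ has even
degree $2d$. Write $V-E=U^2+R$ with $U$ monic and $\deg R<d$. There is a
solution $p\,e^{\pm\int U dx}$ with $p$ a polynomial of some degree $n$, and
the coefficient of $x^{d-1}$ in $R$ is $\pm(2n+d)$.

For $d\ge2$ this coefficient does not involve $E$. The sign and $n$ are then
fixed by $V$, and all Liouvillian levels are levels of one equation
(\ref{main}), with $B=\pm2U$.

We call $V(x)$ and $\beta^2V(\beta x+\gamma)+\mbox{const}$ equivalent. This
corresponds to $B(x)\mapsto\beta B(\beta x+\gamma)$ and accounts for two of
the parameters in $S_N$. Thus $\dim S_N\le2$ means that there are only
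finitely many inequivalent potentials with $N$ levels for the given $d$ and
$n$.

Let $d\ge4$ and suppose that $\dim S_4\ge3$. By (\ref{orbit}) and (ii), there
is a commensurable polynomial $f=z^d+tz^{d-2}+\cdots$ with
\begin{equation}
\Res(1/f^3)=c\,\Res(1/f),\qquad \Res(1/f^5)=\tilde c\,\Res(1/f^3).
\label{two}
\end{equation}
In the second relation we used $c\ne0$, which follows from
Eq.~(\ref{res3}). The functions $f^{-3}-cf^{-1}$ and $f^{-5}-\tilde cf^{-3}$
thus have rational primitives vanishing at infinity. Write them as
$-u/(2f^2)$ and $-\tilde u/(4f^4)$, with $u$ and $\tilde u$ polynomials. Then
\begin{equation}
uf'-\tfrac12u'f=1-cf^2,\qquad
\tilde uf'-\tfrac14\tilde u'f=1-\tilde cf^2 .
\label{uu}
\end{equation}

The primitives are $O(z^{1-d})$ and $O(z^{1-3d})$, so both $u$ and $\tilde u$
have degree at most $d+1$. Both take the value $k_j$ at $a_j$. Hence
$\tilde u=u+\ell f$ with $\deg\ell\le1$. Subtracting the two equations
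(\ref{uu}) and dividing by $f$ gives
\[
u'=-3\ell f'+\kappa_0f,\qquad \kappa_0=4(c-\tilde c)+\ell' .
\]
In terms of $h=u+\frac32\ell f$, the first equation (\ref{uu}) and this last
relation take the form
\begin{equation}
hf'=1-\beta f^2,\qquad h'=(\lambda z+\lambda_0)f'+\kappa f,
\label{hh}
\end{equation}
with constants $\beta,\lambda,\lambda_0,\kappa$. Here $\beta\ne0$, since $f'$
is not constant.

The first equation (\ref{hh}) gives $h(a_j)=k_j$ and
\[
h=-\frac\beta d\left(z^{d+1}+\frac{d+2}{d}\,t\,z^{d-1}+\cdots\right).
\]
Summing the residues of $h/f$, we find
\[
\sum_jk_j^2=-\frac{2\beta t}{d^2}.
\]
The $k_j$ are nonzero real multiples of one complex number, so the left side
cannot vanish. Therefore $t\ne0$. Now compare the coefficients of $z^d$,
$z^{d-1}$ and $z^{d-2}$ in the second equation (\ref{hh}). After cancelling
$t$ in the last one, we have
\[
d\lambda+\kappa=-\frac{\beta(d+1)}d,\qquad \lambda_0=0,\qquad
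(d-2)\lambda+\kappa=-\frac{\beta(d-1)(d+2)}{d^2}.
\]
Thus $\lambda=-\beta/d^2$ and $\kappa=-\beta$. The derivative of the first
equation (\ref{hh}) is $hf''=-(h'+2\beta f)f'$, and so
\[
\left(\frac h{f'}\right)'=\frac{2(h'+\beta f)}{f'}=-\frac{2\beta z}{d^2}.
\]
Integrating, with a constant $\rho$, we obtain
\begin{equation}
1-\beta f^2=\frac{\beta}{d^2}\,(\rho^2-z^2)\,f'^2 .
\label{cheb}
\end{equation}

The derivative of Eq.~(\ref{cheb}) is Chebyshev's equation
$(\rho^2-z^2)f''-zf'+d^2f=0$, which has only one monic solution of degree
$d$. For $\rho=0$ this is $z^d$, which has a multiple zero. Hence $f$ is a
multiple of the Chebyshev polynomial $T_d(z/\rho)$. (Potentials of the form
$T_d^2$ are known to have proportional classical periods in their different
wells \cite{BDU}. What we needed here is a converse, using only the two
conditions (\ref{two}).)

The zeros of $f$ are $\rho\cos\theta_j$ with $\theta_j=(2j-1)\pi/2d$, and
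Eq.~(\ref{cheb}) gives $k_j^2\propto\sin^2\theta_j$. Commensurability then
requires
\[
\frac{\sin\theta_2}{\sin\theta_1}=1+2\cos\frac\pi d
\]
to be rational. For $d\ge4$, however, $2\cos(\pi/d)$ is an algebraic integer
strictly between $1$ and $2$, and so is irrational. Therefore $\dim S_4\le2$
for all $d\ge4$. The values $d=2$ and $d=3$, for which this cosine is
rational, correspond to the quartic and the sextic.

\medskip
\noindent{\it The sextic.} For $d=3$ we show that three levels already force
a family to be even. Up to equivalence, $B=x^3+sx+q$ and $C=nx^2+rx$. The
potential is even exactly when $q=r=0$. Suppose that, for some $n$, infinitely
many of these potentials have three levels and are not even. Each $B$ admits
only finitely many $C$. So the corresponding pairs $(s,q)$ include all but
finitely many points of an irreducible plane curve.

Take any sequence of these points tending to infinity. Put $x=\Lambda z$ with
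$|\Lambda|=\max(|s|^{1/2},|q|^{1/3})$. This gives a sequence (\ref{seq}) with
\[
\cA=\eta=\Lambda^{-4},\qquad \cB=z^3+s\Lambda^{-2}z+q_*,\qquad
\cC=nz^2+r_*z,
\]
where $q_*=q\Lambda^{-3}$ and $r_*=r\Lambda^{-1}$. Along a subsequence
$\cB\to f=z^3+\bar sz+\bar q$, which is not a cube. By (i) and (ii), $f$ is
commensurable and the first equation (\ref{uu}) holds with $c\neq0$. Since
\[
u=2cf^2\int_\infty^z\frac{dz}f+O(z^{-2})
\]
is a polynomial, there can be no term $z^{-1}$ in
\[
-f^2\int_\infty^z\frac{dz}f
=f^2\left(\frac1{2z^2}-\frac{\bar s}{4z^4}-\frac{\bar q}{5z^5}
+\frac{\bar s^2}{6z^6}+\frac{2\bar s\bar q}{7z^7}+\cdots\right).
\]
The coefficient of this term is $\frac{27}{70}\bar s\bar q$. If $\bar s=0$,
the ratios of the $k_j$ are nonreal cube roots of unity. Hence $\bar q=0$, and
we may choose $\Lambda^2=-s$, so that $f=z^3-z$ and $\cB=f+q_*$.

We now compare the potential with its mirror image. For any function $g$, put
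$\hat g(z)=-g(-z)$. The functions $w_i=\cB/2+\eta v_i$ tend to $f/2$ and
satisfy
\[
\eta w_i'+w_i^2=W-\eta E_i,\qquad W=\cB^2/4+\eta\cB'/2+\eta\,\cC .
\]
The $\hat w_i$ satisfy the same equations with $W(-z)$. The first equation
(\ref{dd}) reads $(\eta\partial+w_1+w_2)v_{12}=-1$, and it also holds with
hats. Subtracting, with $D_i=w_i-\hat w_i$, we get
\begin{align*}
(\eta\partial+w_i+\hat w_i)\,D_i&=q_*f+2\eta r_*z,\\
(\eta\partial+w_1+w_2)(v_{12}-\hat v_{12})&=-(D_1+D_2)\,\hat v_{12}.
\end{align*}
Since $(q_*,r_*)\ne(0,0)$, we can choose constants $\mu$ such that
$(q_*,2\eta r_*)/\mu$ tends to a pair $(\alpha_1,\alpha_2)\neq(0,0)$. Two
applications of Eq.~(\ref{fact}) give
\[
\frac{v_{12}-\hat v_{12}}\mu\to\frac{2(\alpha_1f+\alpha_2z)}{f^3}.
\]

The vector $\mathbf n_1-\mathbf n_2$ is proportional to $k$, whose entries at
$z=1$ and $z=-1$ are equal. So the left side has zero integral around $z=1$.
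The residues of $1/f^2$ and $z/f^3$ at that point are $-3/4$ and $15/16$. It
follows that $\alpha_1=\frac54\alpha_2\ne0$. By the bound on zeros in
Method~1, $r_*$ stays bounded. Thus $q_*$ is nonzero and of order at most
$\eta$, which means that
\[
q\ne0,\qquad q=\Lambda^3q_*=O(\Lambda^{-1}).
\]
Every sequence tending to infinity on the curve has a subsequence with these
two properties. Hence $q\to0$ at infinity, although $q$ is not identically
zero. This is impossible, because a bounded regular function on an
irreducible affine curve is constant.

Finally, say that a potential is in \emph{normal form} if it is monic of
degree $2d$ and has no $x^{2d-1}$ term and no constant term. Each equivalence
class has finitely many normal forms. For given $d$ and $n$, the exceptional
normal forms make up a finite set which is preserved by all field
automorphisms of $\C$. Their coefficients are therefore algebraic numbers.

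\medskip
\noindent{\bf Result 3.} {\it Fix $d\ge3$ and $n$. Up to equivalence, and
apart from even sextics, only finitely many polynomial potentials of degree
$2d$ have four or more Liouvillian levels with polynomial factors of degree
$n$. Their normal forms have algebraic coefficients. For $d=3$ the same holds
with three levels in place of four. In particular, the harmonic, quartic and
even sextic oscillators account for all but countably many equivalence
classes of nonconstant polynomial potentials with four or more Liouvillian
levels.}

\sss
\noindent{\bf Method 3: Reduction Modulo a Prime:}
\sss

If $A=1$ and $\dim S_3\ge3$, Method~2 gives a commensurable $f$ of degree $d$
which satisfies just the first of the conditions (\ref{two}). Equivalently,
\begin{equation}
\frac1{f^3}-\frac cf=G',\qquad G=-\frac u{2f^2},\qquad G(\infty)=0,\qquad
u(a_j)=k_j .
\label{G}
\end{equation}
We show that this is already impossible when
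\begin{equation}
d\ge4,\qquad 3d-1=eP,\qquad e\in\{1,2\},\qquad P\mbox{ prime}.
\label{prime}
\end{equation}
Note that $P>d$. The last step of the argument is an elementary case of
Cartier's description of exact and logarithmic differentials in
characteristic $P$.

Extend the $P$-adic absolute value from $\mathbb Q$ to $\C$. In this section
$|\cdot|$ denotes this extension. A number is integral if $|a|\le1$, and
reduction is taken modulo the numbers with $|a|<1$. Our conditions on $f$ are
invariant under $f(z)\mapsto\alpha f(\beta z+\gamma)$. So we may take $f$
monic and send two zeros at the greatest distance to $0$ and $1$. All zeros
are then integral.

Group the zeros into clusters with equal reduction. There are at least two
clusters. Let $f=\prod_bf_b$ be the corresponding factorization. Different
factors have resultants of absolute value one, so the partial fraction
expansions
\[
\frac1f=\sum_b\frac{g_b}{f_b},\qquad \frac1{f^3}=\sum_b\frac{h_b}{f_b^3}
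\]
have integral coefficients. In particular, the sums of the residues of $1/f$
and of $1/f^3$ over each cluster are integral.

We first show that $|c|\le1$. Otherwise these sums for $1/f$ all reduce to
zero, and the reduction $1/\bar f$ has no residues. Its poles have order less
than $P$, so it has a rational primitive of degree at most $d-2$ which
vanishes at infinity. The order $\nu$ of this zero satisfies
$1\le\nu\le d-2<P$. The derivative then vanishes to order exactly $\nu+1<d$,
and cannot equal $1/\bar f$.

Next we show that every cluster is a single zero. Let $a_j$ belong to a
cluster $b$ of size $m$, and let $G_b$ be the sum of the polar parts of $G$ at
the zeros in $b$. Expand
\[
G_b=\sum_{r\ge1}\gamma_r(z-a_j)^{-r},\qquad
f_b^2=\sum_{r=2}^{2m}\tau_r(z-a_j)^r .
\]
Since $G_b'=h_b/f_b^3-cg_b/f_b$, each $r\gamma_r$ is integral. Also
$\tau_{2m}=1$, and $|\tau_r|<1$ for $r<2m$. The polynomial $f_b^2G_b$ takes
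the value $\sum_r\tau_r\gamma_r$ at $a_j$. This is also the value of $f_b^2G$,
which has absolute value $|k_j|$ by Eq.~(\ref{G}). Thus
\[
|k_j|=\Bigl|\sum_{r=2}^{2m}\tau_r\gamma_r\Bigr| .
\]
The only index in this sum that can be divisible by $P$ is $r=P$, and
$P\ne2m$. Hence $|k_j|<|P|^{-1}$ in all cases, and $|k_j|\le1$ if $2m<P$.

On the other hand, $|k_j|=\prod_{l\ne j}|a_j-a_l|^{-1}\ge1$, with equality
only if $m=1$. The smallest cluster has $2m\le d<P$, so $|k_j|=1$ there. The
ratios of the $k_j$ are rational, so every $|k_j|$ is an integer power of
$|P|$. The inequalities $1\le|k_j|<|P|^{-1}$ now give $|k_j|=1$ for all $j$.

All clusters are therefore single zeros. Each $G_b$ has only the integral
coefficients $\gamma_1$ and $\gamma_2$, so the expansion $G=\sum_rG_rz^{-r}$
is integral. Comparing coefficients of $z^{-3d}$ in Eq.~(\ref{G}) gives
\[
1=c\sum_jk_ja_j^{eP}-eP\,G_{eP}.
\]
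Write $k_j=k_1\rho_j$, where the $\rho_j$ are rational and $|\rho_j|=1$. By
Fermat's little theorem, $\sum_j\rho_ja_j^{eP}$ has the same reduction as
$(\sum_j\rho_ja_j^e)^P$. The latter is zero by Eq.~(\ref{moments}), because
$e\le d-2$. The displayed identity thus reduces to $1=0$, a contradiction.

\medskip
\noindent{\bf Result 4.} {\it If $d\ge4$ and $3d-1$ is a prime or twice a
prime, then Result~3 holds with three levels in place of four.}
\medskip

Every prime $P\ge7$ gives one solution of Eq.~(\ref{prime}), so this covers
infinitely many degrees. The list begins $2d=8,10,12,16,18,20,26,28$. In these
degrees the largest number of elementary levels along a continuous family is
exactly two, by Result~1. The exceptional potentials cannot be left out of the
statement, as the decatic oscillator (\ref{decatic}) shows.

Two questions are not settled here. In the remaining degrees, the first of
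which is $14$, the largest number of levels along a continuous family is two
or three, and we have not decided which. Our methods also give no bound
independent of $n$ on the number of levels of the countably many exceptional
potentials.

\end{document}
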